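\documentclass[onecolumn,pra]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{The square-root law for the Zeeman-controlled shape transition of anisotropic semi-vortices in dipolar spinor condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anisotropic vortex solitons (AVSs) in spin-orbit-coupled dipolar condensates switch from a horizontal to a vertical shape at a critical Zeeman splitting $\Omega_{\mathrm C}$. Liao \textit{et al.} discovered this transition numerically and argued that $\Omega_{\mathrm C}$ is proportional to the norm $N$ at large $N$. We solve the large-$N$ limit of the same model, with proofs, and obtain a different law. The AVS becomes a filament of length $\sim N^{-1/8}$ and width $\sim N^{-3/8}$, whose cross section is the one-dimensional Schr\"odinger--Newton soliton. The limiting vortex component is found explicitly. Its horizontal and vertical lobes are equally populated at $\Omega_{\mathrm C}\simeq\kappa\epsilon^{-5/2}\sqrt N$, where $\epsilon$ is the cutoff of the dipolar kernel and $\kappa$ is an exactly defined constant between $1.605$ and $1.644$. The linear law also fails for the original criterion, based on peak densities: by that criterion the AVS is horizontal when $\Omega$ is a small multiple of $N^{1/2}$, and vertical beyond a constant times $N^{3/4}$.
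\end{abstract}

\maketitle

\section{Introduction}

Two-dimensional (2D) solitons in free space need protection against collapse and, if they carry vorticity, against splitting. In Bose--Einstein condensates, fundamental solitons can be stabilized by dipole-dipole interactions (DDIs) \cite{Pedri,Tikh}. Spin-orbit (SO) coupling stabilizes semi-vortices, in which a fundamental component is bound to a vortical one \cite{SLM}. Zeeman splitting (ZS) depletes the vortical component, and strong ZS ties it to the gradient of the fundamental one \cite{SSM}.

When SO coupling is combined with dipoles polarized in the plane, along $x$, the semi-vortices become anisotropic vortex solitons (AVSs) \cite{Jiang,Gap}. An AVS is called \textit{horizontal} or \textit{vertical} according to whether its vortex density peaks on the $x$ or the $y$ axis. Liao \textit{et al.} \cite{Liao} showed numerically that increasing the ZS strength $\Omega$ converts the first shape into the second. They fitted the transition point by $\Omega_{\mathrm C}=0.95N-0.5$. By comparing the DDI energy, $\sim N^2$, with the ZS energy, $\sim\Omega N$, they concluded that $\Omega_{\mathrm C}\propto N$ at large norm $N$.

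Later numerical work has produced anisotropic vortex droplets \cite{Droplet} and further species of SO-coupled dipolar solitons \cite{Adhikari}. The existence of small semi-vortices has been proved for contact interactions \cite{Inui}. To our knowledge, the shape transition has not been derived from the equations, and the linear law has not been revised.

The aim here is to derive the transition at large $N$, without a variational ansatz and without changing the DDI kernel. The main difficulty is to exclude short-wave modulation of the soliton along $x$, which would feed the horizontal lobes. We do so by slicing the energy along slanted lines and proving a two-sided inequality for the 1D Schr\"odinger--Newton soliton of Ref.~\cite{CS}. Slicing is an established route to one-dimensionality in other nonlocal problems \cite{DR}. Related anisotropic kernels, without kinetic energy, were treated in Refs.~\cite{MRS,Carrillo}, and elongated dipolar domains in Ref.~\cite{KS}.

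Section II sets up the model and Section III states the results. The proofs occupy Section IV (the 1D soliton), Section V (the total density) and Section VI (the vortex component). Section VII concludes.

\section{The model}

We use the Gross--Pitaevskii system of Ref.~\cite{Liao},
\begin{equation}
i\partial_t\psi_\pm=-\tfrac12\nabla^2\psi_\pm\pm\lambda\hat D^{[\pm]}\psi_\mp\mp\Omega\psi_\pm+(R*|\psi|^2)\psi_\pm,\qquad
R(\mathbf r)=\frac{1-3x^2/r^2}{(\epsilon^2+r^2)^{3/2}},
\label{GP}
\end{equation}
with $\hat D^{[\pm]}=\partial_x\mp i\partial_y$, $|\psi|^2=|\psi_+|^2+|\psi_-|^2$, fixed $\lambda,\epsilon>0$, and $\Omega\ge0$. We set $\epsilon=1$. The general case follows by the substitution $(N,\lambda,\Omega)\to(N/\epsilon,\lambda\epsilon,\Omega\epsilon^2)$. A state $\phi$ has norm $N=\int|\phi|^2$ and energy
\begin{equation}
E=\int\Big[\tfrac12|\nabla\phi|^2+\lambda\re(\phi_+^*\hat D^{[+]}\phi_--\phi_-^*\hat D^{[-]}\phi_+)-\Omega(|\phi_+|^2-|\phi_-|^2)+\tfrac12|\phi|^2R*|\phi|^2\Big].
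\end{equation}

The standard semi-vortex input \cite{SLM,Liao} has the symmetries
\begin{equation}
\phi_\pm(x,-y)=\phi_\pm^*(x,y),\qquad\phi_\pm(-x,y)=\pm\phi_\pm^*(x,y),
\label{sym}
\end{equation}
and imaginary-time evolution preserves them. By an AVS we mean \emph{any minimizer of $E$ at fixed $N$ under constraint (\ref{sym})}. Since $E$ is invariant under both reflections, an AVS is a stationary solution of Eq.~(\ref{GP}).

The shape parameter of Ref.~\cite{Liao} compares the peak densities on the two axes:
\begin{equation}
\triangle=\frac{\max_x|\phi_-(x,0)|^2-\max_y|\phi_-(0,y)|^2}{\max_x|\phi_-(x,0)|^2+\max_y|\phi_-(0,y)|^2}.
\end{equation}
We also use its integral version. Write $e^{-i\arg\phi_+}\phi_-=\phi_1+i\phi_2$ with real $\phi_{1,2}$. The function $\phi_1$ is odd in $x$ and forms the horizontal lobes, while $\phi_2$ is odd in $y$ and forms the vertical ones. Their populations $N_j=\int\phi_j^2$ define
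\begin{equation}
\widetilde\triangle=(N_1-N_2)/(N_1+N_2).
\end{equation}
Positive values mean a horizontal shape. The two parameters coincide for elliptic profiles, $\phi_1+i\phi_2=(A_1x+iA_2y)\,g(x^2/a_1^2+y^2/a_2^2)$ with real $A_{1,2}$ and $g$.

\section{Analytical results for the shape transition}

Let $Q(y)>0$ be the even ground state of the 1D Schr\"odinger--Newton equation \cite{CS}, with norm $\nu$ and width $\sigma$:
\begin{equation}
-\tfrac12Q''+VQ=Q,\qquad V=|y|*Q^2,\qquad\nu=\int Q^2,\qquad\sigma^2=\nu^{-1}\int y^2Q^2 .
\label{SN}
\end{equation}
The soliton with chemical potential $m\ge0$ is $Q_m(y)=mQ(\sqrt m\,y)$. We define a filament of unit norm by
\begin{equation}
u_0(x,y)=Q_{m(x)}(y),\qquad m(x)=(\ell^2-x^2)_+,\qquad\ell^4=8/(3\pi\nu),
\end{equation}
where $(t)_\pm=\max(\pm t,0)$. The relevant scales are
\begin{equation}
a=\Big(\frac{\pi^2}{3N}\Big)^{1/8},\quad b=\frac{a^3}\pi,\quad\delta=\frac ba\propto N^{-1/4},\quad\beta=\lambda b\propto\delta^{3/2},\quad\omega=ab\,\Omega=\frac{\Omega}{\sqrt{3N}}.
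\end{equation}
From here on we use the scaled field $\Phi(x,y)=\sqrt{ab/N}\,\phi(ax,by)$, with $u=|\Phi|$, $\rho=u^2$ and $\rho_0=u_0^2$. The $L^2$ norm is $\|\cdot\|$, and $\|f\|_\rho=\|uf\|$. Positive constants $c,C$ do not depend on $N$, $\Omega$ or the choice of the AVS.

\textbf{Result 1 (total density).} \textit{For all sufficiently large $N$ and all $\Omega\ge0$, AVSs exist. Each of them obeys}
\begin{equation}
\delta^2\|\partial_xu\|^2+\int(m+d)(u-u_0)^2\le Cd^{7/2},\qquad d=\delta^{0.49}.
\label{R1}
\end{equation}

\textbf{Result 2 (square-root law).} \textit{If $N\to\infty$ at fixed $\omega>0$, then}
\begin{equation}
\beta^{-1}e^{-i\arg\Phi_+}\Phi_-\longrightarrow-\Big[\frac{3x}{4\omega\,m(x)}+iy\Big]u_0\quad\text{in }L^2,
\label{profile}
\end{equation}
\textit{the limit being zero for $|x|\ge\ell$. Moreover, uniformly in $\Omega\ge N^{1/6}$,}
\begin{equation}
\widetilde\triangle=\frac{\Omega_{\mathrm C}^2-\Omega^2}{\Omega_{\mathrm C}^2+\Omega^2}+o(1),\qquad\Omega_{\mathrm C}=\kappa\sqrt N,\qquad\kappa=\frac{3\sqrt3}{4\sigma},\qquad\frac{81}{10\pi}\le\kappa^2\le\frac{27}{10}.
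\label{law}
\end{equation}

\textbf{Result 3 (peak densities).} \textit{For every sufficiently small fixed $\omega>0$, one has $\triangle>0$ at large $N$. If $N\to\infty$ and $\Omega/N^{3/4}\to\infty$, then $\triangle\to-1$. Hence $\triangle<0$ for all $\Omega\ge CN^{3/4}$ at large $N$, and the transition cannot follow a linear law.}

The reason for the failure of that law is that the part of the DDI energy of order $N^2$ is a constant, independent of the shape. According to Eq.~(\ref{profile}), the horizontal lobes have relative amplitude $\sim\lambda/(\Omega a)$. The vertical ones are still unaffected by the ZS and have amplitude $\sim\lambda b$. The two balance at $\Omega\sim1/(ab)=\sqrt{3N}$.

\section{The transverse soliton}

For real $f$ in the space $X$ with squared norm $\int[f'^2+(1+|y|)f^2]$, let
\begin{gather*}
n=\int f^2,\qquad M(y)=\int_{-\infty}^yf^2,\qquad\Pi=M(n-M),\\
T=\tfrac12\int f'^2,\qquad W(f^2)=\tfrac12\iint|y-y'|f^2(y)f^2(y')=\int\Pi\,dy .
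\end{gather*}
At fixed $n$, the minimum of $T+W$ is attained at a positive, even, decreasing function, which is a rescaling of $Q$ \cite{CS}. Since $V\to\infty$, $Q$ decays faster than any exponential. The virial identity $W=2T$ and Eq.~(\ref{SN}) give $T=\nu/5$ and $W=2\nu/5$ at $f=Q$. With $t=n/\nu$, scaling and the inequality $t^{2/3}-1\ge\frac23\ln t$ yield
\begin{equation}
D[f]\equiv T+W-n+\tfrac25\nu\ \ge\ \nu\big(\tfrac35t^{5/3}-t+\tfrac25\big)\ \ge\ \tfrac25\nu\,(t\ln t-t+1).
\label{D}
\end{equation}

\subsection{An equation of state}

Take $f=Q$ and $k=-Q'/Q$. Then $k'=k^2+2(1-V)$ and $V'=2M-\nu$. Hence $(Q^2k')'=2\Pi'$, and $k'=2\Pi/Q^2$. Define a ``pressure'' $P$ by $P(Q^2)=\Pi$, keeping $P(\rho)/\rho$ constant for $\rho\ge Q(0)^2$. We claim that
\begin{equation}
1\le\rho P'/P\le\tfrac54,\qquad P/\rho\le\tfrac35 .
\label{EOS}
\end{equation}

As a function of $\zeta=2M/\nu-1$, the density $r=Q^2$ obeys $r'=-\nu k$ and $r''=-\nu^4(1-\zeta^2)/(4r^2)$. Put $\psi=(1-\zeta^2)^\alpha$ and $g=r/\psi$. Then
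\[
(\psi^2g')'=\frac{1-\zeta^2}{\psi g^2}\Big(g^3q-\frac{\nu^4}4\Big),\qquad q=2\alpha(1-\zeta^2)^{3\alpha-3}\big[1-(2\alpha-1)\zeta^2\big].
\]
The Wronskian $\psi^2g'=\psi r'-r\psi'$ vanishes at $\zeta=0$. For $\alpha>1/2$ it also vanishes at $\zeta=1$, because $r\le2\|Q'\|\sqrt{\nu-M}$ and $k$ grows only polynomially in $y$.

For $\alpha=4/5$, $q$ increases on $(0,1)$. On a maximal interval where $g'>0$, the Wronskian would have to rise from zero and then return to zero. This is impossible, since $g^3q$ increases there. Thus $g'\le0$. For $\alpha=1$, $q$ decreases, and the same argument gives $g'\ge0$. As $\Pi\propto1-\zeta^2$, these are the first two bounds in (\ref{EOS}). Finally, $P/\rho\le k'(0)/2=1-V(0)$, and $\nu V(0)\ge W=2\nu/5$. In particular, $|k|\le\frac65|y|$.

\subsection{A two-sided inequality}

Let $\theta(\rho)=\int_{Q(0)^2}^\rho P(s)s^{-2}ds$ and $\Theta=\rho\theta$. Then
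\begin{equation}
\theta(Q^2)=-k^2/2,\qquad\Theta'(Q^2)=1-V,\qquad0<\rho\Theta''=P'\le\tfrac34 .
\label{Theta}
\end{equation}
The key inequality is
\begin{equation}
-2D[f]\le J[f]\le D[f],\qquad J[f]\equiv T-\int\Theta(f^2)-\tfrac25\nu .
\label{key}
\end{equation}
Both $D$ and $J$ vanish at $Q$.

To prove the upper bound, put $H=\Theta'\circ P^{-1}$. Convexity of $\Theta$ gives
\begin{equation}
\Theta(f^2)+\Pi-f^2H(\Pi)\ge0,
\label{tangent}
\end{equation}
with equality only where $P(f^2)=\Pi$. Integration gives
\[
W+\int\Theta(f^2)\ge F(n)\equiv n\int_0^1H\big(n^2s(1-s)\big)ds,
\]
with equality at $Q$. Here $F'=\int_0^1(H+2\Pi H')ds$, and $\Pi H'(\Pi)=P/\rho$ is nondecreasing by (\ref{EOS}). So $F$ is convex. Also $\nu F'(\nu)=\int(1-V)Q^2+2W=\nu$. Hence $F(n)-n\ge F(\nu)-\nu$, which means $D-J\ge0$.

For the lower bound, let $\varrho$ be the inverse function of $\theta$, and let $\alpha=\theta(\max f^2)$. Completing the square, as in the Modica--Mortola bound \cite{MM}, gives $\frac12f'^2+f^2(\alpha-\theta)\ge\frac12|(f^2)'|\sqrt{2(\alpha-\theta)}$. Therefore
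\[
T-\int\Theta(f^2)+\alpha n\ge A(\alpha)\equiv\int_0^{\varrho(\alpha)}\sqrt{2[\alpha-\theta(\rho)]}\,d\rho=\int_0^\infty\varrho(\alpha-k^2/2)\,dk .
\]
The substitution $k=k(y)$ gives $A(0)=2\nu/5$ and $A'(0)=\nu$. Since $\varrho'=\rho^2/P$, Eq.~(\ref{EOS}) implies $(\ln\varrho')'=(2-\rho P'/P)\rho/P\ge5/4$. Thus $e^{-5\alpha/4}A'$ is nondecreasing, and $A(\alpha)\ge A(0)+\frac45\nu(e^{5\alpha/4}-1)$ for either sign of $\alpha$. Minimizing over $\alpha$ and using (\ref{D}), we get $J\ge-\frac45\nu(t\ln t-t+1)\ge-2D$.

\subsection{Rigidity and width}

We also need the following estimate for $f\ge0$:
\begin{equation}
\|f-Q\|^2\le C\Big\{D[f]+\int(f'\,\mathrm{sgn}\,y)_+^2+\int\frac{[f(y)-f(-y)]^2}{y^2}\Big\}.
\label{rigid}
\end{equation}
By the preceding proof, $3D$ dominates the integral of (\ref{tangent}). So $D=0$ forces $n=\nu$ and $P(M')=M(\nu-M)$, and $f$ is then a translate of $Q$. If $D[Q+t\varphi]=o(t^2)$, then (\ref{D}) gives $\int Q\varphi=0$. Fatou's lemma, applied to (\ref{tangent}), shows that the variation of $M$ solves $P'(Q^2)\dot M'=(\nu-2M)\dot M$. This equation is of first order, so $\varphi\propto Q'$. The Hessian of $D$ is a coercive form on $X$ plus a compact one, and is therefore coercive transverse to $Q'$.

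A sequence with $D\to0$, centered at its medians, is bounded in $X$, because $W\ge\frac n2\int|y|f^2$. It converges weakly to $Q$, and strongly because $T$ and $W$ converge. In addition, $\|f\|_{H^1}^2\le C(1+D)$. Together these facts give $\inf_{y_0}\|f-Q(\cdot-y_0)\|_{H^1}^2\le CD$. Lastly, the expression $\|(f'\mathrm{sgn}\,y)_+\|+\|[f(y)-f(-y)]/(1+|y|)\|$ is Lipschitz on $H^1$, and it is at least $c\min(|y_0|,1)$ at $f=Q(\cdot-y_0)$. This proves (\ref{rigid}).

Next we bound $\sigma$. The uncertainty relation gives $1/5\ge1/(8\sigma^2)$. For the opposite bound, note that $\sigma^2=\int_0^1y^2d\zeta$ and $\int_0^1\zeta y\,d\zeta=W/\nu^2=2/(5\nu)$. The function $\tilde y=\frac4{5\nu}\mathrm{artanh}\,\zeta$ has the same value of the latter integral. Since $r/(1-\zeta^2)$ is nondecreasing, $y-\tilde y$ changes sign only from $+$ to $-$. By convexity, $(y+\tilde y)/\zeta$ increases. Hence $\int_0^1(y^2-\tilde y^2)d\zeta\le0$, that is, $\sigma^2\le4\pi^2/(75\nu^2)$. A Gaussian trial function gives $\frac35\nu\le3(\nu^5/32\pi)^{1/3}$, or $\nu^2\ge32\pi/125$. Thus
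\begin{equation}
5/8\le\sigma^2\le5\pi/24,
\end{equation}
which is the bound on $\kappa$ in (\ref{law}).

\section{The total density of the anisotropic semi-vortices}

\subsection{Existence and localization}

From now on $\nabla=(\partial_1,\partial_2)=(\delta\partial_x,\partial_y)$ and $\hat D^{[\pm]}=\partial_1\mp i\partial_2$. These are the ordinary derivatives in the variables $\mathbf z=(x/\delta,y)$. Writing $\Phi=u\chi$ with $|\chi|=1$, we have $b^2(E/N+N+\Omega)=\mathcal E[u]+\mathcal S[\chi]$, where
\begin{align}
\mathcal E&=\tfrac12\|\nabla u\|^2+\tfrac12\int\rho\,U*\rho,\qquad U=[R(ax,by)+2]/(3a^2),\\
\mathcal S&=\int\rho\Big[\tfrac12|\nabla\chi|^2+\beta\,\re(\chi_+^*\hat D^{[+]}\chi_--\chi_-^*\hat D^{[-]}\chi_+)+2\omega\delta|\chi_-|^2\Big].
\label{S}
\end{align}
The bracket in (\ref{S}) is at least $\frac12|\nabla\chi|^2-\sqrt2\beta|\nabla\chi|\ge-\beta^2$, and it vanishes for $\chi=(1,0)$. So an AVS satisfies
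\begin{equation}
\|\nabla\chi\|_\rho\le C\beta,\qquad\mathcal E[u]\le\mathcal E[\tilde u]+C\delta^3
\label{nearmin}
\end{equation}
for every normalized real $\tilde u$ that is even in $x$ and $y$.

With $g=(1+r^2)^{-3/2}$, the unscaled kernel obeys
\[
R+2=3gy^2/r^2+2(1-g)=3y^2/r^2+(2x^2-y^2)(1-g)/r^2 .
\]
These two forms give, respectively,
\begin{gather}
U\ge c\min(x^2+\delta^{1/2}|y|,\ \delta^{-1}),\qquad U\ge\tfrac23K,\qquad K\equiv\frac{\delta y^2}{\pi(x^2+\delta^2y^2)},\label{Ulow}\\
U=K+x^2+\delta U_1(x)+O(\delta^2y^2),\qquad|U_1|\le Cx^4,\qquad U\le K+x^2 .\label{Uexp}
\end{gather}
Since $\int K\,dx=|y|$ and $u_0\le C\min(m,y^{-2})$, we have $K*\rho_0\le C(1+|y|)$ and $\mathcal E[u_0]\le C$.

Call a set $\{|x|\le C,\ |y|\le C\delta^{-1/2}\}$ a \textit{box}. If $\mathcal E[u]\le C$, then $U*\rho\le C$ at some point. By (\ref{Ulow}), a translate of a box then contains $3/4$ of the norm. So does its image under $\mathbf r\to-\mathbf r$. The two overlap, and hence a centered box contains $3/4$ of the norm.

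The weak limit of a minimizing sequence therefore has norm $t\ge3/4$. Add $\beta^2\|\Phi\|^2$ to the energy, making its quadratic part nonnegative, and subtract from $U$ its value at infinity, $U_\infty=2/(3a^2)$. The infimum becomes $I=-U_\infty/2+O(1)$. Splitting off the escaping part of the sequence gives $I\ge t^2I-(1-t)^2U_\infty/2$. For large $N$ this forces $t=1$, so AVSs exist.

With $\mathcal V=U*\rho\ge0$, they solve
\begin{equation}
(-\tfrac12\nabla^2+\mathcal V-\mu)\Phi_+=-\beta\hat D^{[+]}\Phi_-,\qquad(-\tfrac12\nabla^2+\mathcal V-\mu+2\omega\delta)\Phi_-=\beta\hat D^{[-]}\Phi_+ .
\label{EL}
\end{equation}
Testing with $\Phi$ gives $|\mu|\le C$. By (\ref{Ulow}), $\mathcal V\ge\mu+2$ outside some box $B$. Kato's inequality then gives $(1-\frac12\nabla^2)u\le Cu\mathbf 1_B$. It follows that $u\le C\delta^{-1/2}$, and that $u$ decays exponentially with the $\mathbf z$-distance from $B$. By (\ref{EL}), so do the local $L^2$ norms of $\nabla u$. Cutting $u$ off smoothly outside $2B$ and renormalizing produces errors smaller than any power of $\delta$. \emph{For the rest of this section, we may thus assume that $u$ is supported in a box.}

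Put $\eta=\rho-\rho_0$ and
\[
\mathcal F[u]=\tfrac12\|\nabla u\|^2+\tfrac12\int\rho\,K*\rho+\int x^2\rho,\qquad\mathcal M=\int(\partial_yu\ \mathrm{sgn}\,y)_+^2 .
\]
Let $u^\star$ be the symmetric decreasing rearrangement of $u$ in $y$. Rearrangement does not increase $\|\partial_xu\|$, $\int y^2\rho$ or the $K$ term \cite{LL}. The coarea formula gives $\|\partial_yu^\star\|^2\le\int(2/j)^2(\partial_yu)^2$, where $j$ is the number of points of the vertical line at which $u$ takes the given value \cite{Duff}. By evenness, $j\ge4$ wherever $\partial_yu\,\mathrm{sgn}\,y>0$. Thus $\mathcal F[u]-\mathcal F[u^\star]\ge\frac38\mathcal M$.

Apply (\ref{nearmin}) with $\tilde u=u_0$ and $\tilde u=u^\star$. Using (\ref{Uexp}) and $\int y^2\rho\le C+C\delta^{-1}\int|\eta|$, we obtain
\begin{equation}
\mathcal F[u]-\mathcal F[u_0]+\mathcal M\le C\delta^2+C\delta\int|\eta| .
\label{upper}
\end{equation}

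\subsection{Slicing along slanted lines}

Let $f(y)=u(\xi+s\delta y,y)$ be the restriction of $u$ to the line with intercept $\xi$ and slope $s$. Let $f_0$ be the restriction of $u_0$. Introduce two probability densities of slopes,
\[
p(s)=\frac1{\pi(1+s^2)},\qquad\tilde p(s)=\frac\pi{2\arctan2}\,p(s)\mathbf 1_{|s|\le2}.
\]
A change of variables gives
\[
\tfrac12\int\rho\,K*\rho=\iint p\,W(f^2)\,ds\,d\xi,\qquad\tfrac12\|\nabla u\|^2=\iint\tilde p\,T[f]\,ds\,d\xi+c_0\delta^2\|\partial_xu\|^2,
\]
where $2c_0=1-\int s^2\tilde p=2-2/\arctan2>0$.

For $m>0$, set $D_m[f]=m^{5/2}D[m^{-1}f(\cdot/\sqrt m)]$, and define $J_m$ likewise. The latter contains $\Theta_m(\rho)=m^3\Theta(\rho/m^2)$. For $m=0$, set $D_0=T+W$, $J_0=T$ and $\Theta_0=0$. Inequality (\ref{key}) holds for every $m\ge0$. Since $x^2=\ell^2-m(x)+(x^2-\ell^2)_+$, we have the exact identity
\begin{align}
\mathcal F[u]={}&\mathrm{const}+c_0\delta^2\|\partial_xu\|^2+\int(x^2-\ell^2)_+\rho+\int\Psi(\rho)\notag\\
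&+\iint\big\{pD_{m(\xi)}[f]+(\tilde p-p)J_{m(\xi)}[f]\big\}ds\,d\xi .
\label{slice}
\end{align}
Here, with $\xi=x-s\delta y$,
\[
\Psi(\rho)=\int\big\{p\,[m(\xi)-m(x)]\rho+(\tilde p-p)[\Theta_{m(\xi)}(\rho)-\Theta_{m(x)}(\rho)]\big\}ds .
\]
Because $\tilde p<1.42p$, inequality (\ref{key}) shows that the last integrand in (\ref{slice}) lies between $0.16pD_m$ and $2pD_m$ for $|s|\le2$. For $|s|>2$ it equals $pG_m$, where $G_m\equiv D_m-J_m\ge0$.

We now subtract from (\ref{slice}) the same identity for $u_0$. We write $Y_1\lesssim Y_2$ for $Y_1\le C|\ln\delta|^CY_2$, and omit terms whose total contribution is $O(\delta^3)$. Define
\[
\tau=\min(|s|\delta,1),\qquad\Lambda(x,y)=|y|+[m(x)+\delta]^{-1/2}.
\]
Then $\int p\tau\,ds\lesssim\delta$ and $|m(x)-m(\xi)|\le C\tau(1+|y|)$.

\textit{The local term.} By (\ref{Theta}), $|\partial_m\partial_\rho\Theta_m|\le C(1+|\ln\rho|+|\ln m|)$. Integrate this bound, treating $\rho<\delta^{30}$ and $m<\delta^{30}$ separately. For $m,m'\le\ell^2$, the result is
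\begin{equation}
|(\Theta_m-\Theta_{m'})(\rho)-(\Theta_m-\Theta_{m'})(\rho_0)|\lesssim|m-m'||\eta|+\delta^{10}(u+u_0).
\label{lip}
\end{equation}
Hence $\int|\Psi(\rho)-\Psi(\rho_0)|\lesssim\delta\int\Lambda|\eta|$.

\textit{Slopes $|s|\le2$.} We show that $\int D_{m(\xi)}[f_0]d\xi\le C\delta^2$. This integral vanishes at $s=0$. Its kinetic part changes by $\frac12s^2\delta^2\|\partial_xu_0\|^2$. Its norm part changes by $\int[m(x)-m(x-s\delta y)]\rho_0\le s^2\delta^2\int y^2\rho_0$. Its interaction part changes by
\[
\tfrac12\iint|y-y'|\,\big[\Gamma(s\delta(y-y'))-\Gamma(0)\big]dy\,dy',\qquad\Gamma(t)=\int\rho_0(x+t,y)\rho_0(x,y')dx .
\]
The function $\Gamma$ is even. Also $|\partial_x^2\rho_0|\le C$ and $\int\rho_0\,dx\le C(1+|y|)^{-6}$, so $|\Gamma''|\le C(1+|y|+|y'|)^{-6}$. This last change is therefore $O(\delta^2)$ too.

\textit{Slopes $|s|>2$.} On each such line, with $m=m(\xi)$, we claim that
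\begin{equation}
G_m[f_0]-G_m[f]\lesssim\tau\int\big[\Lambda|\eta|+y^2(\eta)_-\big]dy .
\label{far}
\end{equation}
Put $L=\ln^2\delta$ and distinguish two cases.

(i) Let $m^{3/2}\le L^4\tau$. Then $m(x)\lesssim\tau^{2/3}$ for $|y|\le\tau^{-1/3}$, and so $\tau^{2/3}\lesssim\tau\Lambda$ on the whole line. From $f_0\le C\min(m(x),y^{-2})$ we get $|y|*f_0^2\lesssim\tau|y|+\tau^{2/3}\lesssim\tau\Lambda$. Positivity of the kernel $|y|$ gives $W(f_0^2)-W(f^2)\le\int(|y|*f_0^2)(\eta)_-$. By (\ref{lip}) with $m'=0$, the other terms of $G_m$ change by $\lesssim m\int|\eta|$. This proves (\ref{far}).

(ii) Let $\gamma\equiv\tau m^{-3/2}<L^{-4}$. Rescale to $m=1$, with $z=\sqrt m\,y$. Then $f_0=Q_{\tilde m(z)}(z)$ with $|\tilde m-1|\le C\gamma|z|$. By (\ref{Theta}),
\[
G_1[f]=W(f^2-Q^2)+\int\mathcal B(f^2),\qquad\mathcal B(t)=\Theta(t)-\Theta(Q^2)-\Theta'(Q^2)(t-Q^2).
\]
The function $\mathcal B$ is convex and nonnegative. Divide the line into three parts.
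\begin{itemize}
\item For $|z|\le L$, the bound $|k|\le\frac65|z|$ gives $|\ln(f_0/Q)|\lesssim\gamma$. Hence $|f_0^2-Q^2|\lesssim\gamma Q^2$ and $|\mathcal B'(f_0^2)|\lesssim\gamma$.
\item Where $|z|>L$ and either $\tilde m\ge\frac12$ or $f_0\le Q$, both $f_0^2$ and $\mathcal B(f_0^2)$ are $O(e^{-|z|})$. Their integrals are smaller than any power of $\delta$.
\item On the remainder, $|z|\ge c/\gamma$, $f_0^2\le Cz^{-4}$ and $0\le\mathcal B'(f_0^2)\le C|z|\le C\gamma z^2$.
\end{itemize}
Write $\|g\|_*=\int(1+|z|)|g|$. The three estimates give $\|f_0^2-Q^2\|_*\lesssim\gamma$ and $G_1[f_0]\lesssim\gamma^2$. If $\|\eta\|_*\ge\gamma$, then $G_1[f]\ge0$ implies $G_1[f_0]-G_1[f]\lesssim\gamma\|\eta\|_*$. Otherwise we expand the quadratic form $W$ and use the convexity of $\mathcal B$:
\[
G_1[f_0]-G_1[f]\lesssim\gamma\|\eta\|_*+\|\eta\|_*^2+\gamma\int z^2(\eta)_-\le2\gamma\|\eta\|_*+\gamma\int z^2(\eta)_- .
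\]
Undoing the rescaling, the weight of $|\eta|$ is $\tau(m^{-1/2}+|y|)$ and that of $(\eta)_-$ is $\tau m^{1/2}y^2$. Finally, $m^{-1/2}\le C\Lambda$, because either $|z|\ge1$ or $m(x)+\delta\le3m$. This proves (\ref{far}) in the second case.

Collecting these bounds and using (\ref{upper}), we find
\begin{equation}
\mathcal D\equiv\delta^2\|\partial_xu\|^2+\mathcal M+\int(x^2-\ell^2)_+\rho+\int_{-2}^2\!ds\!\int\! d\xi\,D_{m(\xi)}[f]\ \lesssim\ \delta^2+\delta\int\big[\Lambda|\eta|+y^2(\eta)_-\big].
\label{deficit}
\end{equation}

\subsection{Closing the estimate}

Let $v=u-u_0$ and $Z=\int(m+d)v^2$. We first show that
\begin{equation}
Z\le C(\mathcal D+d^{7/2}).
\label{coer}
\end{equation}
Choose $|s|\le2$ such that $\int D_{m(\xi)}[f]d\xi\le\mathcal D$. In the box, $|x-\xi|\le C\delta^{1/2}\ll d$, so the weights $m(x)+d$ and $m(\xi)+d$ are comparable. There are three ranges of $\xi$.

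For $m(\xi)\ge d$, the rescaled form of (\ref{rigid}) bounds $m\|f-Q_m\|^2$. After integration over $\xi$, its last two terms are at most $C(\mathcal M+\delta^2\|\partial_xu\|^2)$. Indeed, $f'=\partial_yu+s\delta\partial_xu$ and $f(y)-f(-y)=u(\xi+s\delta y,y)-u(\xi-s\delta y,y)$.

For $|\xi^2-\ell^2|\le d$, we have $D_m\ge cn^{5/3}-dn$, whence $dn\le D_m+Cd^{5/2}$. This range has length $O(d)$.

For $\xi^2-\ell^2\ge d$, the third term of $\mathcal D$ controls $d\int\rho$.

This proves (\ref{coer}) with $u_0(\xi,y)$ in place of $u_0(x,y)$. Since $|\partial_xu_0|\le Ce^{-\sqrt m|y|}\mathbf 1_{|x|<\ell}$, the replacement costs at most $C\delta^2(1+d\delta^{-1/2})$ inside the box. The norm of $u_0$ outside the box is $O(\delta^{5/2})$. Both are smaller than $d^{7/2}$, and (\ref{coer}) follows.

Now $(\eta)_-\le2u_0|v|$ and $(\eta)_+\le2u_0|v|+v^2$, and $\Lambda\le C\delta^{-1/2}$ wherever $\eta>0$. Also
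\[
\int\frac{(\Lambda+y^2)^2\rho_0}{m+d}\le C\int_{-\ell}^\ell\frac{dx}{\sqrt m\,(m+d)}\le Cd^{-1/2}.
\]
The Cauchy--Schwarz inequality, (\ref{deficit}) and (\ref{coer}) give
\[
\mathcal D\lesssim\delta^2+\delta d^{-1/4}Z^{1/2}+\delta^{1/2}d^{-1}Z\le C\delta^{0.01}(\mathcal D+d^{7/2}).
\]
For small $\delta$ this means $\mathcal D\le d^{7/2}$, and Result 1 is proved. We record its consequences:
\begin{equation}
\|\partial_xu\|\le C\delta^{-0.1425},\qquad\|v\|^2\le C\delta^{1.225},\qquad\|yv\|\to0 .
\label{rates}
\end{equation}

\section{The shape of the vortex component}

\subsection{Reduction to a linear problem}

We return to the AVS without the cutoff. At fixed $u$, its spinor $\chi$ minimizes $\mathcal S$. Consider the quadratic functional
\[
\mathcal Q[w]=\int\rho\big[\tfrac12|\nabla w|^2+\beta\,\re\hat D^{[+]}w+2\omega\delta|w|^2\big]
\]
on the set $\{u>0\}$. Denote its unique minimizer by $\beta h$, with $h=h_1+ih_2$. By uniqueness $h$ has the symmetries of $\phi_-$, and $\mathcal Q[\beta h]\le0$ gives $\|\nabla h\|_\rho\le C$. The trial spinor $(1,\beta h)/\sqrt{1+\beta^2|h|^2}$ shows that
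\[
\mathcal S[\chi]\le\mathcal Q[\beta h]+C\beta^3\|h\|_\rho .
\]
Next take $w=\chi_+^*\chi_-$. Then $|\nabla w|\le|\nabla\chi|$, and the SO term in (\ref{S}) equals $\beta\,\re(\hat D^{[+]}w-2\chi_-^*\hat D^{[-]}\chi_+)$. By (\ref{nearmin}),
\[
\mathcal S[\chi]\ge\mathcal Q[w]+2\omega\delta(\|\chi_-\|_\rho^2-\|w\|_\rho^2)-C\beta^2\|\chi_-\|_\rho .
\]
Define $\mathcal R^2=\|w-\beta h\|_\rho^2+\|\chi_-\|_\rho^2-\|w\|_\rho^2$. Then $\|e^{-i\arg\Phi_+}\Phi_--\beta uh\|\le2\mathcal R$, and the two bounds on $\mathcal S$ yield
\begin{equation}
\tfrac12\|\nabla(w-\beta h)\|_\rho^2+2\omega\delta\,\mathcal R^2\le C\beta^2(\beta\|h\|_\rho+\mathcal R).
\label{linear}
\end{equation}

The equations for $h_j$, tested with a real function $\varphi$, read
\begin{equation}
\int\rho\big(\tfrac12\nabla h_j\cdot\nabla\varphi+2\omega\delta\,h_j\varphi\big)=-\tfrac12\int\rho\,\partial_j\varphi=\int u\varphi\,\partial_ju .
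\label{weak}
\end{equation}
Taking $\varphi=h_1$, $x$ and $y$, and integrating by parts in the last two cases, we get
\begin{equation}
2\omega\|h_1\|_\rho\le\|\partial_xu\|,\qquad\|h_1\|_\rho\ge\frac c{\delta\|\partial_xu\|+\omega},\qquad\|h_2\|_\rho\ge\frac c{1+\omega\delta}.
\label{sum}
\end{equation}
The condition $\Omega\ge N^{1/6}$ means $\omega\ge c\delta^{4/3}$. By (\ref{rates}) and (\ref{sum}), it implies
\[
\frac{\beta}{\omega\delta\|h\|_\rho}\le C\Big(\frac{\beta\|\partial_xu\|}\omega+\frac\beta\delta\Big)\to0 .
\]
Hence (\ref{linear}) gives $\mathcal R=o(\beta\|h\|_\rho)$, uniformly in this range. It remains to find $h$.

\subsection{Populations of the lobes}

Let $\omega$ tend to a finite positive limit. We use the following observation. \textit{If $\|g\|_\rho$ is bounded and $\|\partial_yg\|_\rho\to0$, then every weak limit of $ug$ on $|x|<\ell$ has the form $\bar g(x)u_0$.} Indeed, $\int\sup_yv^2dx\le2\|v\|\|\partial_yv\|\to0$. So, on any compact rectangle in $|x|<\ell$, $u$ is uniformly close to $u_0$ outside a set of $x$ of vanishing measure. Poincar\'e's inequality in $y$ applies on the remaining vertical segments.

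For $g=h_2+y$, Eq.~(\ref{weak}) gives
\begin{equation}
\tfrac12\|\nabla g\|_\rho^2+2\omega\delta\|g\|_\rho^2=2\omega\delta\int\rho\,yg .
\label{h2}
\end{equation}
Thus $\|g\|_\rho\le\|y\|_\rho$ and $\|\nabla g\|_\rho^2\le C\omega\delta$. Since $g$ is odd in $y$, $\bar g=0$. By (\ref{rates}), $\int\rho yg\to0$, and (\ref{h2}) shows that $uh_2\to-yu_0$ in $L^2$.

For $h_1$, we have
\begin{equation}
A^2\equiv(2\delta)^{-1}\|\nabla h_1\|_\rho^2+2\omega\|h_1\|_\rho^2=-\tfrac12\int\rho\,\partial_xh_1 .
\label{A}
\end{equation}
We also need a high moment of $h_1$. Test (\ref{weak}) with $|h_1|^{j-2}h_1$, after truncating $h_1$, and use $t-t^2\le1/4$. This gives $2\omega\delta\int\rho|h_1|^j\le\frac{j-1}8\int\rho|h_1|^{j-2}$. Hence $(\int\rho|h_1|^j)^{1/j}=O(\delta^{-1/2})$ for each fixed $j\ge2$.

Let $d_1=\delta^{0.41}$, $u_1=u_0\min\{1,(m/d_1-1)_+\}$ and $q=\min(u_1,2u)$. Then $\|u-u_1\|^2=o(\delta)$, and $\partial_xu_1\to\partial_xu_0$ in $L^2$. Since $|\rho-q^2|\le3u|u-u_1|$ and $\|\partial_xh_1\|_\rho\le\sqrt{2/\delta}\,A$, replacing $\rho$ by $q^2$ on the right of (\ref{A}) costs $o(A)$. Integration by parts then gives
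\[
A^2=o(A)+\int_{u_1\le2u}u_1(\partial_xu_1)h_1+4\int_{u_1>2u}u(\partial_xu)h_1 .
\]
On the last domain $m\ge d_1$ and $u\le|v|$, so it carries a norm at most $Z/d_1\le C\delta^{1.305}$. By H\"older's inequality with $j=200$, the last integral is
\[
O\big(\delta^{-0.1425}\,\delta^{-0.5}\,\delta^{1.305\times0.495}\big)=O(\delta^{0.003}).
\]
In the other integral, the factor $\mathbf 1_{u_1\le2u}(u_1/u)\partial_xu_1$ tends to $\partial_xu_0$ in $L^2$, by dominated convergence. Therefore
\begin{equation}
A^2=\int(\partial_xu_0)\,uh_1+o(A)+o(1),
\label{A2}
\end{equation}
and $A$ is bounded.

By the observation above, a weak limit of $uh_1$ on $|x|<\ell$ has the form $\bar h(x)u_0$. Let $n_0=\int\rho_0dy=\nu m^{3/2}$. Testing (\ref{weak}) with smooth functions of $x$ gives $2\omega n_0\bar h=n_0'/2$, that is, $\bar h=-3x/(4\omega m)$. The right side of (\ref{A2}) then tends to $2\omega\|\bar hu_0\|^2$. Hence $\limsup\|uh_1\|\le\|\bar hu_0\|$, and the convergence is strong in the whole plane. This proves (\ref{profile}).

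The limiting populations are in the ratio
\[
\frac{N_1}{N_2}\to\frac{9\nu}{16\omega^2}\int_{-\ell}^\ell\frac{x^2dx}{\sqrt m}\Big/\Big(\nu\sigma^2\int_{-\ell}^\ell\sqrt m\,dx\Big)=\Big(\frac3{4\sigma\omega}\Big)^2=\frac{\Omega_{\mathrm C}^2}{\Omega^2},
\]
because both integrals equal $\pi\ell^2/2$.

To obtain uniformity in (\ref{law}), it suffices to treat sequences with $\omega\to0$ or $\omega\to\infty$. If $\omega\to0$, then $\|h_1\|_\rho\to\infty$ by (\ref{sum}), while $\|h_2\|_\rho\le C$ by (\ref{h2}). Thus $\widetilde\triangle\to1$.

Now let $\omega\to\infty$. At fixed $\rho$, the norm $\|h_1\|_\rho$ is nonincreasing in $\omega$, by the spectral theorem. The calculation above used only the estimates on $u$, so it applies to the same $\rho$ with any fixed auxiliary value of $\omega$. Letting that value grow gives $\|h_1\|_\rho\to0$. By (\ref{sum}), $\omega\delta\|h_1\|_\rho\to0$ as well, and hence $\|h_1\|_\rho/\|h_2\|_\rho\to0$. Thus $\widetilde\triangle\to-1$, and Result 2 is proved.

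\subsection{Peak densities}

In this subsection, discs and norms refer to the variables $\mathbf z$, unless stated otherwise. By (\ref{nearmin}) and (\ref{rates}),
\begin{equation}
\int v^2d\mathbf z\to0,\qquad\int\rho|\nabla\chi|^2d\mathbf z\le C\delta^2 .
\label{micro}
\end{equation}
Testing (\ref{EL}) with $\Phi$ times a cutoff shows that $\Phi$ is bounded in $H^1$ on unit discs, uniformly in their position. From $K\le1/(\pi\delta)$, $\rho\le2\rho_0+2v^2$ and (\ref{Uexp}), we get $\mathcal V\le C(1+x^2+|y|)$. Recall that $u$ is exponentially small at large $|x|$.

\textit{Let $\omega\delta\to\infty$}, which is the condition $\Omega/N^{3/4}\to\infty$. Put $\Xi=2\omega\delta\,\Phi_-/\beta$. Kato's inequality for the second equation in (\ref{EL}) gives
\begin{equation}
|\Xi|\le2\Big(1-\frac{\nabla^2}{2\omega\delta}\Big)^{-1}|\hat D^{[-]}\Phi_+| .
\label{Xi}
\end{equation}
The operator here is an approximate identity with exponential tails.

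We apply local elliptic estimates in strips $|y|\le Y$. The first equation in (\ref{EL}) bounds $\nabla\Phi_+$ in $L^4$. Inequality (\ref{Xi}) then bounds $\Xi$ in $L^4$. The second equation bounds $\Phi_-$ in $W^{2,4}$, and the first one then bounds $\Phi_+$ in $W^{2,4}\subset C^{1,1/2}$. Translates of $\Phi_+$ along the horizontal axis are thus precompact in $C^1_{\mathrm{loc}}$.

Since $\Phi_-\to0$, Eq.~(\ref{micro}) shows that every limit is $Q_m(y)$ times a constant phase, with $m\ge0$. Its gradient vanishes at $y=0$. So (\ref{Xi}) gives $\sup_x|\Xi(x,0)|\to0$. Near $x=0$, the second equation in (\ref{EL}) gives $\Xi-\hat D^{[-]}\Phi_+\to0$ locally uniformly. Thus $|\Xi(0,y)|\to|Q_{\ell^2}'(y)|$, and $\triangle\to-1$.

\textit{Now fix $0<\omega\le1$}, and let $\Sigma=\{|x|\le\ell/2,\ |y|\le Y\}$. The coefficients of (\ref{EL}) are bounded near $\Sigma$, so $\Phi$ is equicontinuous there. Also $\int|\Phi_-|^2d\mathbf z=O(\delta^2)$. Hence $u\to u_0$ and $|\chi_+|\to1$ uniformly on $\Sigma$. By (\ref{Ulow}), $\mathcal V\ge c\min(|y|,1/\delta)$ for $|x|\le\ell/4$ and $|y|\ge2$. We fix $Y$, independently of $\omega$, so that $\mathcal V\ge\mu+1$ for $|x|\le\ell/4$ and $|y|\ge Y$.

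By (\ref{linear}) and Section VI\,B, $\re w/\beta\to\bar h$ and $\partial_y\re w/\beta\to0$ in $L^2(\Sigma,dx\,dy)$. The traces at $y=0$ therefore converge. Since $|\Phi_-|\ge u|w|$,
\begin{equation}
\liminf\ \max_x|\Phi_-(x,0)|/\beta\ge3\ell Q(0)/(8\omega).
\label{hor}
\end{equation}

Next, (\ref{linear}) and (\ref{h2}) give $\int\rho|\nabla(\im w/\beta+y)|^2d\mathbf z\le C$ for large $N$. Poincar\'e's inequality for odd functions of $y$ then bounds $\im w/\beta$ in $L^2$ on each piece of $\Sigma$ of unit length. The functions $\re w$ and $\im\chi_+$, the latter odd in $y$, are $O(\delta)$ in $H^1(\Sigma)$. Their product is thus $O(\delta^2)=o(\beta)$ in $L^2$. Since $\chi_-=\chi_+w/|\chi_+|^2$, the function $\im\Phi_-/\beta$ is bounded in $L^2$ on the same pieces, by a constant independent of $\omega$.

Kato's inequality gives
\[
(1-\tfrac12\nabla^2)|\im\Phi_-|\le\beta|\hat D^{[-]}\Phi_+|+C|\im\Phi_-|\,\mathbf 1_{\mathcal V<\mu+1}.
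\]
The Green function is square integrable and decays exponentially, so the region $|x|>\ell/4$ contributes negligibly at $x=0$. Moreover, $\re\Phi_-(0,y)=0$ by symmetry. Thus $\max_y|\Phi_-(0,y)|\le C\beta$ for large $N$. Together with (\ref{hor}), this gives $\triangle>0$ for small $\omega$, and Result 3 is proved.

\section{Conclusion}

We have derived the horizontal-vertical transition of anisotropic semi-vortices from the model of Ref.~\cite{Liao} in the limit of large norm, together with the limiting total density and vortex component. The horizontal and vertical lobes are equally populated at $\Omega_{\mathrm C}\simeq\kappa\epsilon^{-5/2}\sqrt N$, with $1.605<\kappa<1.644$, independently of the SO-coupling strength. The linear asymptotic law is ruled out both for this criterion and for the original one, based on peak densities. These are asymptotic statements. They do not contest the numerical fit of Ref.~\cite{Liao} at moderate $N$, and they give no explicit norm at which the new regime sets in.

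Several extensions remain open. For the peak-density criterion, the sign change has been located only between the orders $N^{1/2}$ and $N^{3/4}$. The profile (\ref{profile}) suggests the order $N^{1/2}$, but a proof requires pointwise control at the tips of the filament. It would also be useful to decide whether the symmetric AVSs remain energy minimizers when constraint (\ref{sym}) is lifted, and to apply the filament description to moving solitons and to the inverted ones, with $\Omega<0$.

\end{document}
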